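\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Dissipative relativistic dynamics of supersolids]{Dissipative relativistic dynamics of supersolids: Variational principle, causality and stability of superflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A covariant Lagrangian of five scalar fields and a set of internal variables is used to construct nonlinear dissipative hydrodynamics of relativistic supersolids. The theory obeys the second law exactly, admits an arbitrary positive $13\times13$ matrix of kinetic coefficients, and can include vortices and dislocations. Under pointwise conditions on the Lagrangian, we prove that the equations coupled to gravity are locally well posed and causal at finite strain and counterflow. These conditions hold near equilibrium for every stable, strictly causal equation of state once the relaxation time exceeds a sharp bound. We then obtain a nonlinear criterion for the stability of uniform superflow in flat spacetime. If a $4\times4$ matrix of static stiffnesses is positive in all directions, small periodic perturbations exist globally and decay exponentially. If it has a negative eigenvalue and is not singular in every direction, the flow is nonlinearly unstable. An example shows that the instability can occur while the superfluid and elastic stiffnesses are separately positive.
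\end{abstract}

\pacs{67.80.bd, 47.37.+q, 47.75.+f, 04.20.Ex}
\maketitle

\section{Introduction}

A supersolid is a crystal through which matter can flow without friction. Its hydrodynamics goes back to Andreev and Lifshitz \cite{AL}. Supersolid order has since been observed in dipolar gases \cite{Tanzi}, and a superfluid is expected to permeate the solid crust of a neutron star \cite{CS}. The last application calls for covariant, nonlinear and dissipative equations whose initial value problem can be solved.

Peletminskii \cite{Pel} derived the nondissipative equations from a Lagrangian and its Poisson brackets, included vortices carried by the normal component, and found the Lorentz-invariant form of the theory. Related actions appear in Refs. \cite{CS,Son,YD,NPR}, and gradient corrections for relativistic crystals in Ref. \cite{AJ}. To our knowledge, the only relativistic supersolid model proved to be causal and strongly hyperbolic is that of Gavassino, Disconzi and Noronha \cite{GDN}. It is nondissipative and is linearized about an isotropic equilibrium.

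More is known when only one of the two orders is present. Relativistic elasticity has a nonlinear existence theory \cite{BS,WP,LeFloch}. Viscous relativistic superfluids have linearly causal formulations \cite{GAH,HS}, and nonlinear causality conditions for superfluids with vortices were found recently \cite{FMG}. The critical velocity of a superfluid has been related to the loss of thermodynamic stability \cite{AM,Gav} and to the onset of a linear instability \cite{GSM,AGMS}.

This paper extends the theory of Ref. \cite{Pel} to dissipative processes and curved spacetime, and establishes two results for the full nonlinear equations. The first is local well-posedness and causality of the system coupled to gravity (section 4). It also covers the nondissipative equations of Ref. \cite{Pel}. The second is a criterion for global stability of superflow through the lattice, together with its converse (section 6).

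Several ingredients are borrowed. Internal variables come from Ref. \cite{CG}, a dynamical thermal displacement from Ref. \cite{GN}, and variational principles supplemented by a relaxation law from Ref. \cite{GBY}. Our hyperbolicity conditions are a form of Christodoulou's regular hyperbolicity \cite{Chr}. The canonical form in section 5 is of Godunov--Romenski type \cite{PPRG}. The stability proof uses the compensator of Shizuta and Kawashima \cite{SK,BZ}; see also Refs. \cite{HN,Yong,Sro} for global solutions of balance laws. We do not assume a convex energy. As in Dafermos' theory of involutions \cite{Daf}, positivity is needed only on perturbations compatible with the gradient constraints.

\section{General formalism}

We use the signature $(+,-,-,-)$ and set $c=1$. Consider five scalar fields $\Phi^A=(y^1,y^2,y^3,\varphi,\psi)$ with gradients $D^A_\mu=\partial_\mu\Phi^A$. The $y^i$ label the lattice sites, $\varphi$ is the condensate phase, and $\psi$ is conjugate to the entropy. The signs of $\varphi$ and $\psi$ are opposite to those in Ref. \cite{Pel}. We assume that
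\[
b^{ij}=-g^{\mu\nu}\partial_\mu y^i\partial_\nu y^j
\]
is positive definite, and write $n=\sqrt{\det b}$ for the density of sites. The lattice velocity $u$ is the future unit vector with $u\cdot\partial y^i=0$. The vectors $e_i$ are orthogonal to $u$ and satisfy $e_i\cdot\partial y^j=\delta^j_i$. Define
\begin{equation}
T=u\cdot\partial\psi>0,\quad \mu=u\cdot\partial\varphi,\quad
w_i=e_i\cdot\partial\varphi,\quad \theta_i=e_i\cdot\partial\psi .
\end{equation}
Here $T$ is the temperature, $\mu$ is the chemical potential, and $-w_i$ is the superfluid momentum in the lattice frame. We collect the 13 invariants other than $T$ into $Z=(\theta_i,\mu,w_i,b^{ij})$.

Let $q^a$ be further scalar fields, the internal variables. The action is $\int P\sqrt{-g}\,d^4x$, where $P(T,Z,q)$ is smooth. Put
\begin{equation}
J_A^\mu=\frac{\partial P}{\partial D^A_\mu},\qquad
P_a=\frac{\partial P}{\partial q^a},\qquad
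t^\mu{}_\nu=J_A^\mu D^A_\nu-P\delta^\mu_\nu .
\end{equation}
The particle and entropy currents are $j=J_\varphi$ and $s=J_\psi$. Since $P$ is a scalar, $t^{\mu\nu}$ is symmetric and equals the tensor obtained by varying the metric.

We require stationarity of the action under arbitrary $\delta\varphi$ and under the displacements $\delta\Phi^A=-\chi\cdot\partial\Phi^A$, $\delta q^a=-\chi\cdot\partial q^a$ at fixed metric. A displacement changes the action by $\int\chi^\nu\nabla_\mu t^\mu{}_\nu\sqrt{-g}\,d^4x$. Adding a relaxation law with a smooth right-hand side, we arrive at
\begin{equation}\label{eom}
\nabla_\mu t^{\mu\nu}=0,\qquad \nabla_\mu j^\mu=0,\qquad
\dot q^a=R^a(T,Z,q),
\end{equation}
where the overdot means $u\cdot\partial$. For $R=0$ the $q^a$ are functions of $y$, and this is Hamilton's principle.

The chain rule gives the identity
\begin{equation}\label{noether}
\nabla_\mu t^\mu{}_\nu=(\nabla\cdot J_A)D^A_\nu-P_a\partial_\nu q^a .
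\end{equation}
Contracting it with $u$ and $e_i$, we find that Eqs. (\ref{eom}) are equivalent to $\dot q=R$ and
\begin{equation}\label{div}
\fl \nabla\cdot j=0,\qquad T\,\nabla\cdot s=P_aR^a,\qquad
\nabla\cdot J_i=P_a\,e_i\cdot\partial q^a-\theta_iP_aR^a/T .
\end{equation}
The second law therefore holds for all smooth solutions whenever $P_aR^a\ge0$.

Wave propagation is governed by the symmetric $5\times5$ matrix
\begin{equation}
\Gamma_{AB}(\xi)=\Gamma^{\mu\nu}_{AB}\xi_\mu\xi_\nu,\qquad
\Gamma^{\mu\nu}_{AB}=\frac{\partial^2P}{\partial D^A_\mu\,\partial D^B_\nu}.
\end{equation}
Thus $a\cdot\Gamma(\xi)a$ is the second derivative of $P$ along the rank-one line $D^A+\epsilon a^A\xi$ at fixed $q$. We will use the conditions
\begin{equation}\label{H}
\fl \Gamma(\xi)>0\ \ \mbox{for timelike }\xi,\qquad
\Gamma(\xi)<0\ \ \mbox{for }\xi\ne0\mbox{ with }u\cdot\xi=0 .
\end{equation}
Each half of the timelike cone is connected. Hence, given $\Gamma(u)>0$, the first condition is equivalent to the absence of timelike characteristic covectors, that is, of superluminal fronts.

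\section{Thermodynamics}

{\it Ideal supersolid.} Let $P=P_0(T,\mu,w_i,b^{ij})$ be the equilibrium pressure. This choice gives the theory of Ref. \cite{Pel}, as verified in section 5. Denote the corresponding matrix by $\Gamma_0$. We call the equation of state {\it strictly causal} at a given state if $\Gamma_0(\xi)>0$ for all nonzero timelike or null $\xi$.

If $u\cdot\xi=0$, then $u$, $T$ and $\mu$ are constant along the rank-one line. The $\psi$ row and column of $\Gamma_0$ vanish, and
\begin{equation}\label{Q}
-\Gamma_0(\xi)=Q(\xi)\oplus0,\qquad u\cdot\xi=0 .
\end{equation}
The $4\times4$ matrix $Q(\xi)$ measures the stiffness against static distortions of $(y^i,\varphi)$ at fixed temperature and chemical potential. We call the state {\it stable} if $Q(\xi)>0$ for all such $\xi\ne0$.

{\it Relaxation.} We now attach one internal variable to each component of $Z$ and set
\begin{equation}\label{model}
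P=P_0-\frac{1}{2\tau}\,z\cdot\eta z,\qquad z=Z-q,\qquad R=\frac{z}{\tau}.
\end{equation}
The symmetric positive definite $13\times13$ matrix $\eta$ and the time $\tau>0$ are arbitrary smooth functions of $T,\mu,w,b$. With $\Pi=\partial P/\partial q=\eta z/\tau$, we have exactly
\begin{equation}
\tau\dot z+z=\tau\dot Z,\qquad T\,\nabla\cdot s=\Pi\cdot\eta^{-1}\Pi\ge0 .
\end{equation}
The relation $[u,e_i]=-(e_i^\mu\dot u_\mu)u$, where $\dot u_\mu=u^\nu\nabla_\nu u_\mu$, gives
\[
\fl \dot\theta_i=e_i^\nu(\partial_\nu T-T\dot u_\nu),\quad
\dot w_i=e_i^\nu(\partial_\nu\mu-\mu\dot u_\nu),\quad
\dot b^{ij}=2\nabla^{(\mu}u^{\nu)}\partial_\mu y^i\partial_\nu y^j .
\]
Together with $\dot\mu$, these are 13 thermodynamic forces, as many as in the Andreev--Lifshitz theory. To first order in gradients, $\Pi=\eta\dot Z$ and the currents acquire the corrections $-\Pi\cdot\partial Z/\partial D^A_\mu$. Thus $\eta$ contains the heat conductivity, the diffusion coefficients, the viscosities and their cross terms, all referred to the lattice frame.

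Let $\delta Z$ be the first variation of $Z$ along $a\otimes\xi$. We will twice use the following fact, valid also for complex $a$ and $\xi$:
\begin{equation}\label{inj}
\delta Z=0\ \mbox{ and }\ (e_i\cdot\xi)\ne0\quad\Longrightarrow\quad a=0 .
\end{equation}
Indeed, $\delta b^{ij}=a^i\xi^j+a^j\xi^i$ with $\xi^i=b^{ik}e_k\cdot\xi$, so that $a^i=0$. Then $e_i$ is unchanged, and $\delta w_i=a^\varphi e_i\cdot\xi$, $\delta\theta_i=a^\psi e_i\cdot\xi$ force $a^\varphi=a^\psi=0$.

At equilibrium, $z=0$, the Lagrangian (\ref{model}) gives
\begin{equation}\label{Gam}
a\cdot\Gamma(\xi)a=a\cdot\Gamma_0(\xi)a-\frac1\tau\,\delta Z\cdot\eta\,\delta Z .
\end{equation}
For a strictly causal equation of state define the finite number
\begin{equation}\label{tau}
\tau_*=\max\frac{\delta Z\cdot\eta\,\delta Z}{a\cdot\Gamma_0(\xi)a},
\end{equation}
where the maximum is over $a\ne0$ and nonzero timelike or null $\xi$. The first condition (\ref{H}) fails for $\tau<\tau_*$. For $\tau>\tau_*$ it holds on the closed cone. By Eqs. (\ref{Q}), (\ref{inj}) and (\ref{Gam}), the second condition holds whenever $Q\ge0$. Strict inequalities on compact sets of directions survive small changes of the state. Therefore, {\it if the equation of state is strictly causal, $Q\ge0$ and $\tau>\tau_*$, the conditions (\ref{H}) hold in a full neighbourhood of the equilibrium}. No isotropy or smallness of the strain and counterflow has been assumed.

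{\it Vortices and dislocations.} Introduce further internal variables $A_i$ and an invertible matrix $L^i_j$. In the definition of $Z$, replace $d\varphi$ by $d\varphi-A_idy^i$ and $dy^i$ by $L^i_jdy^j$. The exterior derivatives of these forms are the vortex and dislocation densities. If $\dot A=\dot L=0$, the defects are pinned to the lattice, as are the vortices of Refs. \cite{Pel,CS}. If $(\dot A,\dot L)$ equals a nonnegative mobility matrix, depending on the local state, applied to $(\partial P/\partial A,\partial P/\partial L)$, there is vortex creep and plastic flow with $P_aR^a\ge0$. At fixed $q$ the replacement is an invertible linear mixing of the $D^A$. It changes $\Gamma$ by a congruence and preserves the conditions (\ref{H}).

\section{Causality and gravitation}

In this section $P$ and $R$ are general. We prove the following statement.

{\it Local well-posedness.} {\it Let the conditions (\ref{H}) hold on an open set of states. On a spacelike torus $\mathbb{T}^3$, prescribe $(g,\partial g,D,q)$ in the Sobolev space $H^N$, $N\ge3$, with values in this set. Assume that the spatial parts of the $D^A$ are closed, and that the Einstein constraints and harmonic gauge conditions hold. Then Eqs. (\ref{eom}) coupled to the Einstein equations have a unique local solution in harmonic coordinates, continuous in time with values in $H^N$. Two solutions whose data agree in an open region agree in its domain of dependence. The same is true on a fixed smooth spacetime.}

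We rely on a standard theorem \cite{Taylor,Metivier}. Suppose that a quasilinear first-order system with smooth coefficients has a positive definite symmetrizer, smooth in the state and in the direction of the wave vector. Then $H^N$ data give a unique local solution, which depends continuously on the data in $H^{N-1}$. It continues as long as its $H^N$ norm stays bounded and its values stay in a compact set of allowed states. Linear systems with such a symmetrizer and Lipschitz coefficients obey the $L^2$ energy estimate.

{\it First-order system.} Regard $D$ and $q$ as the unknowns, and evolve them by
\begin{equation}\label{first}
\fl u^\mu(\partial_\mu D^A_\nu-\partial_\nu D^A_\mu)=0,\qquad
\Gamma^{\mu\nu}_{AB}\partial_\mu D^B_\nu+C^\mu_{Aa}\partial_\mu q^a=f_A,\qquad
\dot q=R .
\end{equation}
The first equation has three independent components for each $A$. The second is Eq. (\ref{div}) written out, so $C$ and $f$ depend only on $(g,\partial g,D,q)$.

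Gravity fits the same pattern. With $h_{\alpha\beta\nu}=\partial_\nu g_{\alpha\beta}$, the reduced Einstein equations express $g^{\mu\nu}\partial_\mu h_{\alpha\beta\nu}$ through undifferentiated unknowns. We add the ten covectors $h_{\alpha\beta}$ to the $D^A$. We add the $g_{\alpha\beta}$ to the $q^a$, with $\dot g_{\alpha\beta}=u^\nu h_{\alpha\beta\nu}$. The new block of $\Gamma$ is $g^{\mu\nu}\xi_\mu\xi_\nu$ times the identity, which satisfies (\ref{H}).

{\it Symmetrizer.} Let $\nu$ be any timelike covector. A wave covector can be written as $\xi=\zeta\nu+k$ with $u\cdot k=0$, and we normalize $k$ to unit length. Decompose the amplitude as
\[
\delta D^A=v^A\nu+a^Ak+X^A ,
\]
where $X^A$ is orthogonal to both $u$ and $k$. The first and third of Eqs. (\ref{first}) have the symbol
\[
\zeta a-v=0,\qquad \zeta X=0,\qquad \zeta\,\delta q=0 .
\]
Using these rows, we reduce the second equation to
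\[
\zeta\Gamma(\nu)v+\Xi v+\Gamma(k)a+\ell(X,\delta q)=0 .
\]
Here $\Xi=\Gamma^{\mu\lambda}(k_\mu\nu_\lambda+\nu_\mu k_\lambda)$ is symmetric and $\ell$ is linear. Since $\Gamma(k)$ is invertible, we may introduce $a'=a+\Gamma(k)^{-1}\ell(X,\delta q)$. Then $X$ and $\delta q$ decouple, and
\begin{equation}
\left[\zeta\left(\begin{array}{cc}\Gamma(\nu)&0\\0&-\Gamma(k)\end{array}\right)
+\left(\begin{array}{cc}\Xi&\Gamma(k)\\ \Gamma(k)&0\end{array}\right)\right]
\left(\begin{array}{c}v\\a'\end{array}\right)=0 .
\end{equation}
Both matrices are symmetric, and the first is positive by (\ref{H}). Hence
\[
v\cdot\Gamma(\nu)v-a'\cdot\Gamma(k)a'+|X|^2+|\delta q|^2
\]
is a smooth positive symmetrizer. The coordinate frequency differs from $\zeta$ by a real scalar, which does not affect this property. Taking $\nu=dt$, we obtain a unique local solution of Eqs. (\ref{first}).

{\it Constraints.} The first of Eqs. (\ref{first}) says that $\iota_u dD^A=0$. Thus $dD^A$ vanishes initially, is Lie transported by $u$, and remains zero. The form $h_{\alpha\beta}-dg_{\alpha\beta}$ and its exterior derivative are both annihilated by $u$, so this form also remains zero. The identity (\ref{noether}) now gives $\nabla_\mu t^{\mu\nu}=0$. The harmonic gauge conditions then propagate by the Bianchi identity \cite{CB}.

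{\it Domain of dependence.} The difference of two solutions obeys a homogeneous linear system with the principal part of the first solution and bounded lower-order coefficients. Suppose that, near a point, it vanishes on the past side of a spacelike hypersurface. Choose coordinates centred at this point in which that side is $t<0$, and put $t'=t+|{\bf x}|^2$. Near the origin $dt'$ is timelike, so the above symmetrizer is available with $\nu=dt'$.

For small $\epsilon$, the local support of the difference in $t'\le\epsilon$ lies in the compact set $0\le t\le\epsilon-|{\bf x}|^2$. Extend the coefficients outside a neighbourhood of this set by interpolating the state to its value at the origin. The energy estimate in $t'$ shows that the difference vanishes for $t'\le\epsilon$. Its support therefore cannot begin on a spacelike hypersurface. Sweeping the domain of dependence by such hypersurfaces completes the proof.

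{\it Nondissipative equations.} For $P=P_0$, the second condition (\ref{H}) fails because of the zero block in Eq. (\ref{Q}). To remove this block, introduce the entropy per site $S=n^{-1}\partial P_0/\partial T$ and the function
\[
\tilde P(\mu,w,b,S)=\min_T\,(P_0-nST).
\]
The local minimum exists because $\Gamma_0(u)>0$ implies $\partial^2P_0/\partial T^2>0$. The density $\sqrt{-g}\,nu^\mu$ is independent of the metric and of $\varphi$. Hence $\tilde P$ and $P_0$ have the same $t^{\mu\nu}$ and $j^\mu$, while $\nabla\cdot s=n\dot S$. The ideal equations thus take the form (\ref{first}) for four fields $(y^i,\varphi)$ and one internal variable $S$, with $R=0$.

Along a rank-one line, $nu^\mu$ is affine in $\epsilon$ and $nu\cdot\xi$ is constant. For timelike $\xi$, minimizing over $T$ is the same as minimizing over the amplitude of $\partial\psi$ along $\xi$, and the term $Snu\cdot\partial\psi$ is affine in the amplitudes. Therefore $\tilde\Gamma(\xi)$ is a Schur complement of $\Gamma_0(\xi)$, and is positive. For $u\cdot\xi=0$, we have $\tilde P\le P_0-nST$ with $T$ held at its initial value, with equality at $\epsilon=0$. This gives $\tilde\Gamma(\xi)\le-Q(\xi)$. Consequently, {\it the relativistic equations of Ref. \cite{Pel}, with or without gravity, are locally well posed and causal for every stable, strictly causal equation of state}.

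\section{Poisson brackets}

From now on we consider the model (\ref{model}) in Minkowski spacetime without defects. It is convenient to use $(t,y^i)$ as independent variables and $\Psi=(x^1,x^2,x^3,\varphi,\psi)$ as unknowns. Put
\[
F=\frac{\partial x}{\partial y},\quad V=\Psi_t,\quad G=(F,\nabla\varphi),\quad
\mathcal{L}=P\det F,
\]
where $\nabla$ now denotes the gradient in $y$ and $\det F>0$. Since $\theta_i=\nabla_i\psi+(e_i\cdot\partial t)\psi_t$, the fields $q$ and $\nabla\psi$ enter $\mathcal L$ only through $r=q-(\nabla\psi,0)$. We denote the first three components of $r$ by $r_\theta$.

This change of variables preserves the signs of the acoustic matrices. Along $D+\epsilon a\otimes\xi$, the Jacobian $\partial(t,y)/\partial(t,x)$ undergoes a rank-one change, and its determinant is multiplied by $1+\kappa\epsilon$ for some constant $\kappa$. By the Sherman--Morrison formula, $\partial\Psi$ changes by $\tilde\epsilon\,\tilde a\otimes\xi$. Here $\tilde\epsilon=\epsilon/(1+\kappa\epsilon)$, and $a\mapsto\tilde a$ is invertible. Along this line $\mathcal L$ equals the initial value of $\det F$ times $(1-\kappa\tilde\epsilon)P(\tilde\epsilon/(1-\kappa\tilde\epsilon))$. Therefore
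\begin{equation}\label{cong}
\left.\frac{d^2\mathcal L}{d\tilde\epsilon^2}\right|_0=\det F\;a\cdot\Gamma(\xi)a .
\end{equation}

In particular, $\mathcal L_{VV}>0$ if $\Gamma(dt)>0$. We can then pass to the momenta $m=\mathcal L_V=(\pi,\rho,\sigma)$, which are the momentum, particle number and entropy per unit volume in $y$. The energy is
\[
E(U)=m\cdot V-\mathcal L,\qquad U=(m,G,r).
\]
Spatial displacements and variations of $\varphi$ give the Euler--Lagrange equations for $x$ and $\varphi$. Together with the entropy balance (\ref{div}) and the relaxation law, they read
\begin{eqnarray}
(\pi,\rho)_t={\rm div}\,E_G,\qquad
\sigma_t=-{\rm div}\,E_{r_\theta}+E_r\cdot\Lambda E_r/E_\sigma,\nonumber\\
G_t=\nabla E_{(\pi,\rho)},\qquad
r_t=-(\nabla E_\sigma,0)-\Lambda E_r .\label{can}
\end{eqnarray}
Subscripts on $E$ denote derivatives, and
\[
E_\sigma=T/u^0,\qquad E_r=-\det F\,\eta z/\tau,\qquad
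\Lambda=\eta^{-1}/(u^0\det F)>0 .
\]
The differential terms in Eqs. (\ref{can}) have the form $\mathsf A^k\nabla_kE'(U)$ with constant symmetric matrices $\mathsf A^k$. They are generated by the Hamiltonian $\int E\,d^3y$ through the bracket
\begin{equation}
\{\mathcal A,\mathcal B\}=\int d^3y\,\frac{\delta\mathcal A}{\delta U}\cdot
\mathsf A^k\nabla_k\frac{\delta\mathcal B}{\delta U}.
\end{equation}
Its operator is constant and skew-adjoint, so the Jacobi identity holds. The dissipative terms cancel in the energy balance,
\begin{equation}\label{energy}
E_t=\nabla_k\left(E'\cdot\mathsf A^kE'\right)/2 .
\end{equation}
For $P=P_0$ the variable $r$ drops out of $E$. Then $m\cdot\Psi_t-E$ is the Lagrangian of Ref. \cite{Pel} in Lagrangian coordinates, and $P_0=(m\cdot E_m-E)/\det F$ is the pressure defined there. In the model (\ref{model}) the same canonical pairs are retained, but the energy also depends on $\nabla\psi$.

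The Legendre transformation gives
\begin{equation}\label{hess}
\delta^2E=\delta V\cdot\mathcal L_{VV}\,\delta V-\delta^2\mathcal L\big|_V .
\end{equation}
For a unit vector $\omega$ write $\mathsf A(\omega)=\mathsf A^k\omega_k$. Its range consists of the perturbations with arbitrary $\delta m$, $\delta\nabla\Psi=a\otimes\omega$ and $\delta q=0$. By Eqs. (\ref{cong}) and (\ref{hess}), $E''$ is positive on this range if $\Gamma(dt)>0$ and the second condition (\ref{H}) holds. Let $\mathsf P(\omega)$ be the orthogonal projector onto $\ker\mathsf A(\omega)$. For a large constant $K$, the matrix $E''+K\mathsf P$ is then positive, and $(E''+K\mathsf P)\mathsf AE''=E''\mathsf AE''$ is symmetric. The existence theorem quoted in section 4 therefore applies directly to Eqs. (\ref{can}).

\section{Stability of superflow}

Let $U_0$ be a homogeneous equilibrium, $z=0$, with the lattice at rest and arbitrary $T,\mu,w,b$. Assume that $\Gamma(u)>0$, as is the case for $\tau>\tau_*$. We consider perturbations $W=U-U_0$ that are periodic in $y$, with the rows of $G$ curl-free. The mean values of $\pi,\rho,G,E$ are conserved. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_N$ for the $H^N$ norm, with integer $N\ge3$. The letters $c$ and $C$ denote positive constants.

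We also allow shocks. An {\it admissible solution} is bounded and continuous in time with values in $L^2$. It satisfies Eq. (\ref{energy}) and Eqs. (\ref{can}), other than the equation for $\sigma$, in the sense of distributions. Over each time interval, its total entropy increases by at least the integral of $E_r\cdot\Lambda E_r/E_\sigma$. Smooth solutions are admissible.

{\it Stability criterion.}

{\it (a) Suppose that $Q(\xi)>0$ in all directions. Then all data sufficiently close to $U_0$ in $H^N$ give a global solution. It converges exponentially in $H^N$ to the nearby homogeneous equilibrium with the same conserved quantities. Admissible solutions that remain uniformly close to $U_0$ converge exponentially in $L^2$.}

{\it (b) Suppose that $Q(\xi)$ has a negative eigenvalue in some direction and that $\det Q$ is not identically zero. Then there are $\delta_0>0$ and smooth plane-symmetric data of arbitrarily small size $\delta$, with the conserved quantities of $U_0$, for which no plane-symmetric admissible solution can satisfy $|W|\le\delta_0$ up to the time $C\ln(1/\delta)$. If the conditions (\ref{H}) hold at $U_0$, the unique smooth solution leaves a fixed $H^N$ neighbourhood of $U_0$ before that time.}

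By section 3, for $\tau>\tau_*$ the conditions (\ref{H}) hold at the threshold between (a) and (b) and somewhat beyond it. The transition thus takes place inside the region where the equations are causal and well posed.

Both parts will follow from one functional. We first take data with the same conserved quantities as $U_0$.

{\it Second variation.} Put $H=E''(U_0)$, and let $BW=(HW)_r$ be the linear part of $E_r$. The Fourier coefficient of $W$ at a wave vector $k\ne0$ belongs to $\mathcal C(k/|k|)$, where
\[
\mathcal C(\omega)=\{(\delta m,\ a\otimes\omega,\ \delta r)\}
\]
with arbitrary complex $\delta m$, $a$ and $\delta r$. This space contains the range of $\mathsf A(\omega)$, so it is invariant under $\mathsf A(\omega)H$. On its real part, Eqs. (\ref{Q}), (\ref{cong}) and (\ref{hess}) give
\begin{equation}\label{split}
\delta^2E=\delta V\cdot\mathcal L_{VV}\,\delta V
+\det F\left(\hat a\cdot Q(\xi)\hat a+\frac1\tau\,\delta'z\cdot\eta\,\delta'z\right).
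\end{equation}
Here $\xi=\omega_idy^i$, the vector $\hat a$ is an invertible linear image of $a$, and $\delta'z$ is the variation of $z$ at fixed $V$. The quantities $\delta V$, $\hat a$ and $\delta'z$ are independent coordinates on $\mathcal C(\omega)$. Hence $H$ is positive on $\mathcal C(\omega)$ if $Q(\xi)>0$, and takes a negative value if $Q(\xi)$ does. In either case the block $H_{rr}$ is positive.

{\it Absence of undamped waves.} Let $\det Q(\xi)\ne0$. We show that the conditions
\[
p\in\mathcal C(\omega),\qquad \mathsf A(\omega)Hp=\lambda p,\qquad Bp=0
\]
imply $p=0$. Note that $Bp=0$ means $\delta z=0$.

If $\lambda\ne0$, put $a=\delta V/\lambda$. The $G$ and $r$ components of the eigenvalue equation say that $p$ is the perturbation with $\delta q=0$ and $\delta\,\partial\Psi=a\otimes(\lambda\,dt+\omega_idy^i)$. Then $\delta Z=\delta z=0$, and Eq. (\ref{inj}) gives $a=0$, so $p=0$.

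If $\lambda=0$, the same components give $\delta V=0$. The $(\pi,\rho)$ components give $\delta E_G\,\omega=0$. Since $\delta z=0$, only $P_0$ contributes to $\delta E_G$, and this equation becomes $Q(\xi)\hat a=0$. Thus $\delta G=0$, $\delta r=-\delta z=0$, and again $p=0$.

We now use the Hautus test and the pole placement theorem \cite{Sontag}. If a matrix $\mathsf N$ has no eigenvector in $\ker B$, there is a matrix $\mathsf L$ such that all eigenvalues of $\mathsf N-\mathsf LB$ have negative real part. Apply this to $\mathsf N=i\mathsf A(\omega)H$ on $\mathcal C(\omega)$. The Lyapunov equation provides a Hermitian $\mathsf X(\omega)$ with $2\,{\rm Re}\langle\mathsf Xp,(\mathsf N-\mathsf LB)p\rangle=-3|p|^2$. Consequently,
\begin{equation}\label{comp}
2\,{\rm Re}\langle\mathsf Xp,i\mathsf A(\omega)Hp\rangle\le-|p|^2+C|Bp|^2,
\qquad p\in\mathcal C(\omega).
\end{equation}
There is enough slack for the same $\mathsf X$, in the coordinates $(\delta m,a,\delta r)$, to serve for nearby $\omega$. In case (a), a finite cover of the sphere therefore gives a bounded $\mathsf X(\omega)$ with a uniform $C$. In case (b) only two opposite directions will be needed. We extend $\mathsf X(\omega)$ by zero on the orthogonal complement of $\mathcal C(\omega)$.

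{\it Lyapunov functional.} Define
\[
\mathcal E=E(U)-E(U_0)-E'(U_0)\cdot W,\qquad
\tilde W=W+{\bf e}_\sigma\mathcal E/T ,
\]
where ${\bf e}_\sigma$ is the unit vector along $\sigma$ and $T$ is the equilibrium temperature. Since $E_r(U_0)=0$, the component $\tilde W_\sigma$ is a linear combination of the perturbations of $E,\pi,\rho,G$. It therefore has zero mean and obeys a conservation law even across shocks. Equations (\ref{can}) and (\ref{energy}) give
\begin{equation}\label{lin}
\tilde W_t=\mathsf A^k\nabla_kH\tilde W-\Lambda_0B\tilde W+\nabla_kf^k+f .
\end{equation}
Here $\Lambda_0=\Lambda(U_0)$ acts in the $r$ components, and $f^k$ and $f$ are smooth functions of $W$ of order $|W|^2$.

The functional $\mathcal F=\int\mathcal E\,d^3y=-T\int W_\sigma\,d^3y$ is the entropy deficit multiplied by $T$. As long as $|W|\le\delta_0$, the entropy inequality yields
\begin{equation}\label{dF}
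\frac{d\mathcal F}{dt}\le-c\|E_r\|^2\le-c\|BW\|^2+C\delta_0^2\|W\|^2 .
\end{equation}
For weak solutions, such inequalities are understood after integration in time. Next, with Fourier coefficients normalized as in Parseval's identity, set
\[
\mathcal K[\tilde W]=\sum_{k\ne0}\frac1{|k|}
\langle\mathsf X(k/|k|)\tilde W_k,\tilde W_k\rangle .
\]
The factor $1/|k|$ is bounded, and it cancels the spatial derivatives in Eq. (\ref{lin}). Equation (\ref{comp}) thus controls all nonzero modes. The mean of $\tilde W$ has only $r$ components, so it is bounded by $C\|B\tilde W\|$ because $H_{rr}>0$. For small $\delta_0$ we obtain
\begin{equation}\label{dK}
\frac{d\mathcal K}{dt}\le-c\|W\|^2+C\|BW\|^2 .
\end{equation}
Choose $\varepsilon$ small, and then $\delta_0$ small. By Eqs. (\ref{dF}) and (\ref{dK}), the functional $\mathcal V=\mathcal F+\varepsilon\mathcal K$ satisfies
\begin{equation}\label{dV}
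\frac{d\mathcal V}{dt}\le-c\|W\|^2,\qquad |\mathcal V|\le C\|W\|^2 .
\end{equation}
The sign of $Q$ has not been used in deriving these bounds.

{\it Stable flow.} In case (a), $H$ is uniformly positive on the spaces $\mathcal C(\omega)$. The mean of $W$ lies in each of them. Parseval's identity and Taylor's formula give $\mathcal F\ge c\|W\|^2$. For small $\varepsilon$, therefore, $\mathcal V$ is equivalent to $\|W\|^2$, and Eq. (\ref{dV}) proves exponential decay in $L^2$.

To obtain global existence, differentiate Eqs. (\ref{can}). For $W_\alpha=\nabla^\alpha W$ with $1\le|\alpha|\le N$, the Moser product and commutator estimates \cite{Taylor} give
\[
\partial_tW_\alpha=\mathsf A^k\nabla_k\left(E''(U)W_\alpha\right)-\Lambda_0BW_\alpha+f_\alpha,
\qquad \|f_\alpha\|\le C\|W\|_N^2 .
\]
Multiply by $E''(U)W_\alpha$ and integrate; the calculation is justified by the usual regularization. The first term on the right drops out because $\mathsf A^k$ is constant and symmetric. Since $|U_t|\le C\|W\|_N$, we find
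\[
\frac{d}{dt}\langle W_\alpha,E''(U)W_\alpha\rangle\le-c\|BW_\alpha\|^2+C\|W\|_N^3 .
\]
Applying $\nabla^\alpha$ to Eq. (\ref{lin}) and using Eq. (\ref{comp}), we also have
\[
\frac{d}{dt}\mathcal K[\nabla^\alpha\tilde W]\le-c\|W_\alpha\|^2+C\|BW_\alpha\|^2+C\|W\|_N^3 .
\]
For small $\varepsilon$ and small $\|W\|_N$, the sum
\[
\mathcal V_N=\mathcal V+\sum_{1\le|\alpha|\le N}
\left(\langle W_\alpha,E''(U)W_\alpha\rangle+\varepsilon\mathcal K[\nabla^\alpha\tilde W]\right)
\]
is equivalent to $\|W\|_N^2$ and obeys
\[
\frac{d\mathcal V_N}{dt}\le-c\|W\|_N^2+C\|W\|_N^3\le-c'\mathcal V_N
\]
with $c'>0$. Small solutions thus stay small, continue for all time, and decay exponentially.

Now consider general small data. Since $H_{rr}>0$ and $E_\sigma>0$, the implicit function theorem gives a unique nearby constant state with $E_r=0$ and the prescribed means of $\pi,\rho,G,E$. The positivity of $H$ and the inequality (\ref{comp}) persist at this state with uniform constants. The same argument applies there, with $T$ replaced by the equilibrium value of $E_\sigma$. This proves (a).

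{\it Unstable flow.} In case (b), the directions in which $Q$ has a negative eigenvalue form an open set. The polynomial $\det Q$ is nonzero on an open dense set. The directions of the wave vectors of the torus are dense, so one such vector $k$ belongs to both sets. By Eq. (\ref{split}), there is a real $p\in\mathcal C(k/|k|)$ with $p\cdot Hp<0$. Take
\[
W(0)=\delta\,p\cos(k\cdot y)+\beta\,{\bf e}_\sigma ,
\]
where the constant $\beta=O(\delta^2)$ restores the mean energy. Then $\mathcal F(0)\le-c\delta^2$. For small $\varepsilon$ we also have $\mathcal V(0)\le-c\delta^2$.

A solution depending on $y$ only through $k\cdot y$ involves only the directions $\pm k/|k|$, so Eq. (\ref{dV}) applies to it. It gives $d(-\mathcal V)/dt\ge c(-\mathcal V)$. Hence $-\mathcal V\ge c\delta^2e^{ct}$ as long as $|W|\le\delta_0$. On the other hand, $|\mathcal V|\le C\delta_0^2$, which limits the time to $C\ln(1/\delta)$.

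If the conditions (\ref{H}) hold, the smooth solution exists and is plane-symmetric by uniqueness. It continues, with $|W|\le\delta_0$, as long as $\|W\|_N$ stays below a fixed small number. It must therefore reach that number within the same time. This proves (b).

\section{Critical velocity}

The criterion contains neither $\eta$ nor $\tau$. Splitting $Q$ into lattice and phase blocks, we can write it as
\begin{equation}\label{crit}
Q_{yy}>0,\qquad Q_{\varphi\varphi}>Q_{\varphi y}\,Q_{yy}^{-1}\,Q_{y\varphi}
\end{equation}
in every direction. The first inequality is the Legendre--Hadamard condition of isothermal elasticity. The inequality $Q_{\varphi\varphi}>0$ says that the supercurrent increases with the superfluid momentum, which is the known criterion for a superfluid \cite{AM,GSM,AGMS}. In a supersolid these two conditions are not sufficient, because a dependence of the supercurrent on strain makes the right-hand side of the second inequality positive.

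As an example, let the superfluid stiffness depend on the density of sites:
\begin{equation}
\fl P_0=f_1(T)+f_2(\mu)-\frac12\left[\kappa_0+\kappa_1(n-1)\right]b^{ij}w_iw_j-Mn-\frac{\gamma}{2}\,b^{ii},
\end{equation}
with $f_1''>0$, $f_2''>\kappa_0>0$, $\gamma>0$ and $\kappa_1\ne0$. Consider the state $b^{ij}=\delta^{ij}$, and put $\xi_i=e_i\cdot\xi$. For $a^i=0$,
\[
a\cdot\Gamma_0a=f_1''(u\cdot\xi)^2(a^\psi)^2
+\left[f_2''(u\cdot\xi)^2-\kappa_0\xi_i\xi_i\right](a^\varphi)^2 ,
\]
which is positive definite for timelike or null $\xi$. The term $-Mn$ contributes exactly $M(u\cdot\xi)^2a^ia^i$ to $a\cdot\Gamma_0a$. The equation of state is therefore strictly causal on any bounded range of $w$ if the mass $M$ per site is large enough.

For $u\cdot\xi=0$ and $\xi_i\xi_i=1$, along the rank-one line we have $n=1+\epsilon a^i\xi_i$ and $b^{ij}w_iw_j=|w+\epsilon a^\varphi\xi|^2$. It follows that
\[
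a\cdot Qa=\kappa_0(a^\varphi)^2+2\kappa_1(w_j\xi_j)\,a^\varphi a^i\xi_i+\gamma a^ia^i,
\]
and $\det Q=\gamma^2[\kappa_0\gamma-\kappa_1^2(w_j\xi_j)^2]$. The blocks $Q_{\varphi\varphi}$ and $Q_{yy}$ are positive for every counterflow. Nevertheless, the flow is nonlinearly stable for $|w|<w_c$ and nonlinearly unstable for $|w|>w_c$, where
\begin{equation}
w_c=\frac{\sqrt{\kappa_0\gamma}}{|\kappa_1|}.
\end{equation}
This critical momentum is due entirely to the coupling between the condensate and the lattice, and it tends to zero as the lattice softens.

In conclusion, the Lagrangian (\ref{model}) extends every stable, strictly causal supersolid equation of state to a nonlinear dissipative theory with prescribed kinetic coefficients. For relaxation times above the bound (\ref{tau}), this theory is causal and locally well posed near equilibrium, also in the presence of gravity and defects. The long-time fate of a slightly perturbed uniform superflow is decided by the equilibrium inequalities (\ref{crit}). The stability theorem concerns periodic, defect-free flows in flat spacetime. It leaves open the marginal case, in which $Q$ is nonnegative but singular in some direction, and the degenerate case $\det Q\equiv0$. It also does not address vortex nucleation or short-wavelength instabilities, which lie outside hydrodynamics and may destroy the superflow earlier.

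\end{document}
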